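\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\JS}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
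\newcommand{\rE}{\mathrm E}
\newcommand{\rB}{\mathrm B}
\newcommand{\rK}{\mathrm K}
\newcommand{\rL}{\mathrm L}
\newcommand{\Cr}{\mathrm C^*_r}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Refinement and rigidity of reduced free products]{Refinement and rigidity of reduced free product C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kurosh isomorphism theorem and the Baer--Levi refinement theorem for reduced free products of unital separable simple exact C$^*$-algebras, up to tensoring with the Cuntz algebra $\Ot$. Any two decompositions of a C$^*$-algebra have a common refinement, and a decomposition into freely indecomposable components is unique. This holds for arbitrary states if the components are $\JS$-stable, and for arbitrary components if the states are pure or are hyperfinite traces. No rigidity property is required of the components. For pure states we also prove the converse.
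\end{abstract}

\maketitle

\section{Introduction and statement of the Main Theorem}

Two classical theorems govern the free product decompositions of a group. Kurosh \cite{Ku34} proved that a decomposition into freely indecomposable subgroups is unique, and Baer--Levi \cite{BL36} proved that any two decompositions have isomorphic refinements. Ozawa \cite{Oz06} found the first counterpart for von Neumann algebras, and further classes of components were treated in \cite{IPP08, Pe09, As09, Dr23, DKE24}. Houdayer--Ueda \cite{HU16} allowed arbitrary faithful normal states and arbitrary index sets. Their components are nonamenable factors that are nonprime, have property Gamma, or contain a suitable regular subalgebra. As they explain, this list stands in for free indecomposability, of which no workable description is available. Each of these theorems assumes some specific rigidity property of the components.

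For C$^*$-algebras, recent progress has gone in the opposite direction. Building on the isomorphism of the free group factors \cite{OAI26}, Shlyakhtenko \cite{Sh26} showed that the tracial reduced free powers $\JS^{\ast n}$, $2\le n\le\infty$, of the Jiang--Su algebra are all isomorphic. Other isomorphism and classification theorems for free products with nuclear components appear in \cite{HP26, ELN26}. The rigidity results for reduced free products that we know of come from K-theory, or from the von Neumann algebra generated by the unique trace (see e.g.\ \cite{ACF26}). An isomorphism of purely infinite free products need not respect the states. When the states are pure or are hyperfinite traces, the von Neumann algebra does not see the components at all.

In this paper we show that nuclear information is the only information about the components that can be lost, under broad hypotheses, and we obtain both classical theorems. Let $\cS$ be the class of unital separable simple exact infinite dimensional C$^*$-algebras. For $A,B\in\cS$ we write
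$$A\approx B\quad\text{if}\quad A\otimes\Ot\cong B\otimes\Ot .$$
By Kirchberg's theorem \cite{KP00}, $A\approx\Ot$ if and only if $A$ is nuclear. So the nuclear algebras play the role of the trivial group. We write $\circledast_i A_i$ for the reduced free product with respect to pure states. Up to $\approx$, it does not depend on these states (Theorem \ref{thm-converse}).

\begin{definition}
An algebra $A\in\cS$ is {\em freely indecomposable} if it is not nuclear and if, whenever $A\approx C_1\circledast C_2$ with $C_1,C_2\in\cS$, one of $C_1,C_2$ is nuclear.
\end{definition}

\begin{maintheorem}
Let $I,J$ be nonempty countable sets, and let $(A_i,\varphi_i)_{i\in I}$ and $(B_j,\psi_j)_{j\in J}$ be algebras in $\cS$ endowed with states. Assume that the reduced free products $(A,\varphi)=\ast_{i}(A_i,\varphi_i)$ and $(B,\psi)=\ast_{j}(B_j,\psi_j)$ are isomorphic as C$^*$-algebras, and identify $A=B$. Assume one of the following conditions.
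\begin{itemize}
\item[(i)] All $A_i$ and $B_j$ are $\JS$-stable.
\item[(ii)] All $\varphi_i$ and $\psi_j$ are pure.
\item[(iii)] We have $\varphi=\psi$, and each $\varphi_i$ and each $\psi_j$ generates an injective von Neumann algebra or a factor with property Gamma.
\end{itemize}
Then the following assertions hold.
\begin{enumerate}
\item There are algebras $C_{ij}\in\cS$ such that $A_i\approx\circledast_{j\in J}C_{ij}$ and $B_j\approx\circledast_{i\in I}C_{ij}$ for all $i\in I$ and $j\in J$.
\item Assume that all $A_i$ and $B_j$ are freely indecomposable. Then there is a unique bijection $\alpha:I\to J$ with the following property. For every $i$ there are unitaries $u_n\in A\otimes\Ot$ such that $\Ad(u_n)$ converges pointwise on $A_i\otimes\Ot$ to an isomorphism onto $B_{\alpha(i)}\otimes\Ot$. In particular $|I|=|J|$ and $A_i\approx B_{\alpha(i)}$.
\end{enumerate}
\end{maintheorem}

In case (i) the states are arbitrary and need not be faithful. If the components are $\Ot$-stable, item (2) recovers them up to isomorphism. In case (iii), the equality $\varphi=\psi$ is automatic when the states are traces and $|I|\ge2$. This case includes the nonnuclear tracially AF algebras of \cite{Da00}, whose traces generate hyperfinite von Neumann algebras.

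For pure states, item (1) is a complete invariant.

\begin{letterthm}\label{thm-converse}
Let $(A_i)_{i\in I}$ and $(B_j)_{j\in J}$ be nonempty countable families in $\cS$, endowed with any pure states. Then $\circledast_iA_i\approx\circledast_jB_j$ if and only if there are algebras $C_{ij}$ as in item {\rm(1)} of the Main Theorem. Moreover, the $\approx$-class of $\circledast_iA_i$ depends only on the $\approx$-classes of the $A_i$.
\end{letterthm}

Free indecomposability can be checked in practice.

\begin{letterthm}\label{thm-groups}
If $\Gamma$ is a nontrivial countable group that is C$^*$-simple and weakly amenable, then $\Cr(\Gamma)$ is freely indecomposable.
\end{letterthm}

This covers all torsion-free nonelementary hyperbolic groups and their finite direct products. For instance, for any choice of states, the reduced free powers of $\Cr(\F_2)\otimes\JS$ are pairwise nonisomorphic, in contrast with those of $\JS$. The pure state free powers of $\Cr(\F_\infty)$ are also pairwise nonisomorphic, although its tracial free powers all coincide.

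Section \ref{further} shows that neither the tensor factor $\Ot$ nor conditions (i)--(iii) can simply be dropped. Our results concern C$^*$-algebras. They do not imply the theorem of \cite{HU16}, and they do not settle the Kurosh problem for arbitrary freely indecomposable factors.

The proof replaces Popa's intertwining techniques by operator convex cones of completely positive maps, in the sense of Kirchberg--R\o rdam \cite{KR05}. The main step is Theorem \ref{thm-relative}. It says that a subalgebra of $A$ whose weak closure is injective or has property Gamma is nuclear relative to the $A_i$, in the operator norm. Its proof uses the deformation of \cite{IPP08} in the spirit of Popa's spectral gap argument \cite{Po07}, the length projections of Ricard--Xu \cite{RX06}, and a version of Hasegawa's Bass--Serre algebra \cite{Ha19} (see also \cite{Ha15} on relative nuclearity). In Section \ref{category} we organize cones into a category in which the nuclear maps are zero and pure state free products are direct sums. The refinement then follows from a computation with matrices of cones (Section \ref{proof}). To pass from cones back to C$^*$-algebras, we adapt Gabe's proof \cite{Ga20} of Kirchberg's $\Ot$-embedding theorem to nonnuclear maps in Appendix \ref{appendix}.

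\tableofcontents

\section{Preliminaries}\label{preliminaries}

C$^*$-algebras and their inclusions are unital unless the notation indicates otherwise, and tensor products are minimal. We write c.p.\ for completely positive. A map is {\em nuclear} if it is a point-norm limit of maps that factor through matrix algebras by c.p.\ maps. General references are \cite{BO08, Ro02, VDN92}.

\subsection*{Cones}

A {\em cone} from $A$ to $B$ is a point-norm closed set of c.p.\ maps $A\to B$ that is closed under sums and under the operations
\begin{equation}\label{operation}
\theta\mapsto\sum_{p,q=1}^n b_p^*\,\theta(a_p^*\,\cdot\,a_q)\,b_q\qquad(a_p\in A,\ b_p\in B).
\end{equation}
The cone $\gen S$ generated by a set $S$ is the closure of the finite sums of maps \eqref{operation} with $\theta\in S$. The nuclear maps form a cone.

\begin{lem}\label{lem-nuclear}
Let $A$ be simple, and let $\cC$ be a cone from $A$ to $B$ containing a map $\theta$ such that $\theta(1)$ is full. Then $\cC$ contains all nuclear maps.
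\end{lem}

\begin{proof}
Fix a pure state $\omega$, a finite set $F\subset A$ and $\varepsilon>0$. By excision \cite{AAP86}, there is a positive contraction $y$ with $\omega(y)=1$ and $\|y(x-\omega(x))y\|<\varepsilon$ for $x\in F$. Take a continuous function $f\ge0$ that vanishes on $[0,1/2]$ and has $f(1)=1$, and put $g(t)=f(t)/t\le 2f(t)$. Since $f(y)^2$ and $\theta(1)$ are full, there is $\Theta\in\cC$ with $\Theta(f(y)^2)=1$. Then
$$\|\Theta(f(y)xf(y))-\omega(x)\|\le\|\Theta(g(y)^2)\|\,\varepsilon\le4\varepsilon\qquad(x\in F).$$
Hence $\omega(\cdot)1\in\cC$. The GNS representation of $\omega$ is faithful, so every c.p.\ map $A\to\M_n$ is a limit of sums of maps $x\mapsto[\omega(a_p^*xa_q)]$. Every c.p.\ map $\M_n\to B$ is a sum of maps $[t_{pq}]\mapsto\sum t_{pq}b_p^*b_q$. The lemma follows.
\end{proof}

Let $\cC^w$ be the point-weak$^*$ closure of $\cC$ among the c.p.\ maps $A\to B^{**}$. We use three standard facts.
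\begin{itemize}
\item A map in $\cC^w$ with range in $B$ belongs to $\cC$ (Mazur's theorem).
\item $\cC^w$ is closed under sums and under \eqref{operation} with $b_p\in B^{**}$ (Kaplansky's theorem).
\item If $\cC$ contains the nuclear maps, then $\cC^w$ contains every c.p.\ map with range in an injective von Neumann subalgebra of $B^{**}$, unital or not (semidiscreteness).
\end{itemize}

\subsection*{Property Gamma}

Let $\pi$ be a representation of a separable C$^*$-algebra $D$ on a separable Hilbert space. If $D\in\cS$, there are unitaries $u_n\in D$ with $\pi(u_n)\to0$ weakly. Indeed, $\pi(D)''$ has no finite type I summand. So it contains a unital diffuse abelian subalgebra, and Kaplansky's theorem applies.

We say that $\pi$ has {\em property Gamma} if there are unitaries $u_n\in D$ such that
$$\pi(u_n)\to0\quad\text{and}\quad\pi(u_n^*xu_n)\to\pi(x)\quad\text{weakly, for all }x\in D.$$
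This depends only on the quasi-equivalence class of $\pi$. It holds if $\pi(D)''$ is a factor with property Gamma, by \cite[Theorem 3.1]{HU16} and Kaplansky's theorem. It holds for every $\pi$ if $D$ is $\JS$-stable: write $D\cong D\otimes\JS^{\otimes\infty}$ and choose $u_n$ in the $n$th copy of $\JS$.

\subsection*{Reduced free products}

Let $(A_i,\varphi_i)_{i\in I}$ be C$^*$-algebras with states whose GNS representations $(H_i,\Omega_i)$ are faithful. Put $A_i^\circ=\ker\varphi_i$ and $H_i^\circ=H_i\ominus\C\Omega_i$. The reduced free product $(A,\varphi)$ acts on
$$H=\C\Omega\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne\cdots\ne i_n}H_{i_1}^\circ\otimes\cdots\otimes H_{i_n}^\circ ,$$
which is the GNS space of $\varphi$. A {\em reduced word} of type $(i_1,\dots,i_n)$ is a product $a_1\cdots a_n$ with $a_k\in A_{i_k}^\circ$ and $i_k\neq i_{k+1}$. The conditional expectation $\rE_i:A\to A_i$ vanishes on all reduced words outside $A_i$.

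Let $P_i$ be the projection onto the tensors with $i_1=i$, and put $Q_i=1-P_i$. We have $H\cong H_i\otimes Q_iH$. Here $A_i$ acts on the first leg, and $Q_i$ is the projection onto $\C\Omega_i\otimes Q_iH$. Hence, for $a\in A_i$ and for a reduced word $w$ of type $(i_1,\dots,i_n)$,
\begin{equation}\label{relations}
Q_iaQ_i=\varphi_i(a)Q_i\qquad\text{and}\qquad wQ_{i_n}=P_{i_1}wQ_{i_n}.
\end{equation}
In particular, $P_iwP_k=0$ if $i\ne i_1$ and $k\ne i_n$.

\begin{lem}\label{lem-coarse}
Let $i,k\in I$ and $y_1,\dots,y_n\in A$. There is a nuclear map $\Theta:A_i\to\M_n(A_k)$ such that
$$[\rE_k(y_p^*xy_q)]_{p,q}=\delta_{ik}[\rE_k(y_p)^*x\rE_k(y_q)]_{p,q}+\Theta(x)\qquad(x\in A_i).$$
\end{lem}

\begin{proof}
If $i=k$, the cross terms between $\rE_k(y_p)$ and $y_q-\rE_k(y_q)$ vanish, so we may assume that $\rE_k(y_p)=0$. Let $W$ be the span of the reduced words that do not begin in $A_i$, together with $1$ if $i\ne k$. By density we may assume that $y_p=\sum_{s=1}^Na_sw_{sp}$ with $a_s\in A_i$ and $w_{sp}\in W$. We have $\rE_k(w^*xw')=\varphi_i(x)\rE_k(w^*w')$ for $x\in A_i$ and $w,w'\in W$. So the map is the composition of $x\mapsto[\varphi_i(a_s^*xa_t)]\in\M_N$ with the c.p.\ map $e_{st}\mapsto[\rE_k(w_{sp}^*w_{tq})]_{p,q}$.
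\end{proof}

\begin{lem}\label{lem-corner}
\begin{enumerate}
\item Let $r_i\le P_i$ and $r_k\le P_k$ be projections in $\rB(H)^{**}$ that commute with $A_i$ and $A_k$ respectively. Then $r_ixr_k=\delta_{ik}\rE_i(x)r_i$ for all $x\in A$.
\item If $u_n\in A_i$ are unitaries tending weakly to $0$ on $H_i$, then $u_n^*xu_n\to0$ in the weak topology of the Banach space $A$, for all $x\in\ker\rE_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $A$ is the closed span of the elements $awb$, where $a\in A_i$, $b\in A_k$, and $w$ is either $1$ or a reduced word that neither begins in $A_i$ nor ends in $A_k$. We have $r_iawbr_k=ar_iwr_kb$. This vanishes unless $w=1$ and $i=k$.

(2) We may take $x=awb$ as above, with $k=i$ and $w\neq1$. Then $w=Q_iw+P_iwQ_i$. By the Cauchy--Schwarz inequality, it suffices to show that $\omega(u_n^*aQ_ia^*u_n)\to0$ for all $a\in A_i$ and all states $\omega$ on $\rB(H)$. This operator is $T_n\otimes1$, where $T_n$ is the rank one operator associated with the weakly null sequence $u_n^*a\Omega_i$. The restriction of $\omega$ to $\rK(H_i)\otimes1$ is given by a trace class operator, so the claim follows.
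\end{proof}

From now on, $I$ is countable and all $A_i$ belong to $\cS$.

\begin{lem}\label{lem-simple}
We have $A\in\cS$. If $|I|\ge2$, every tracial state on $A$ equals $\varphi$. If all $\varphi_i$ are pure, then $A''=\rB(H)$.
\end{lem}

\begin{proof}
Exactness is Dykema's theorem \cite{Dy04}. A nonzero ideal contains some $x\ge0$ with $\varphi(x)>0$. Since $A_i$ is simple, we may replace $x$ by a sum $\sum c_p^*xc_p$ with $c_p\in A_i$ and assume that $\rE_i(x)=1$. By Lemma \ref{lem-corner}(2), $u_n^*xu_n\to1$ weakly, so the ideal is $A$.

The same lemma gives $\tau=\tau\circ\rE_i$ for every tracial state $\tau$. Hence $\tau=\tau\circ\rE_i\circ\rE_k=\varphi$ for $i\ne k$. If all $\varphi_i$ are pure, then $A''$ contains every $Q_i$. It therefore contains their infimum, which is the projection onto the cyclic vector $\Omega$.
\end{proof}

\begin{prop}\label{prop-inner}
If the GNS representation of $\varphi_i$ generates an injective von Neumann algebra or has property Gamma, then $\rE_i\in\gen{\id_A}$.
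\end{prop}

\begin{proof}
Let $z\in A_i^{**}\subset A^{**}$ be the central support of $\varphi_i$ in $A_i^{**}$, and put $r=1-z$. The first relation in \eqref{relations} extends to $A_i^{**}$ and gives $r\le P_i$. By Lemma \ref{lem-corner}(1),
$$\rE_i(x)=rxr+\rE_i(x)z\qquad(x\in A).$$
It suffices to show that $\rE_i(\cdot)z\in\gen{\id_A}^w$. If $A_i^{**}z$ is injective, this follows from Lemma \ref{lem-nuclear}. If $u_n\in A_i$ witness property Gamma, then $zu_n^*xu_nz\to\rE_i(x)z$ weak$^*$ for all $x\in A$, by Lemma \ref{lem-corner}(2).
\end{proof}

\section{Structure of subalgebras of reduced free products}\label{structure}

We keep the notation above and put $M=A''\subset\rB(H)$. Let $\cE$ be the cone from $A$ to $A$ generated by the maps $\rE_i$, $i\in I$. It contains the nuclear maps, by Lemmas \ref{lem-nuclear} and \ref{lem-simple}. The next theorem has a hypothesis in the weak topology and a conclusion in norm.

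\begin{thm}\label{thm-relative}
Let $D\subset A$ be a C$^*$-subalgebra. Assume that $D$ is contained in an injective von Neumann subalgebra of $M$, or that the representation of $D$ on $H$ has property Gamma. Then for every finite set $F\subset D$ and every $\varepsilon>0$, there is $\theta\in\cE$ with $\|\theta(x)-x\|<\varepsilon$ for all $x\in F$.
\end{thm}

\subsection*{The Bass--Serre algebra}

Put $\cT=\mathrm C^*(A,P_i:i\in I)\subset\rB(H)$. Algebras of this kind were introduced in \cite{Ha19}. For $\zeta\in H_{i_1}^\circ\otimes\cdots\otimes H_{i_d}^\circ$, define the creation operator $\ell(\zeta)\eta=\zeta\otimes Q_{i_d}\eta$. Put $\ell(\Omega)=1$ and extend $\ell$ linearly.

\begin{lem}\label{lem-tree}
The inclusion $A\to\cT$ belongs to the cone $\cE_\cT$ from $A$ to $\cT$ generated by the maps $\rE_i$.
\end{lem}

\begin{proof}
Let $K_i=\rK(H_i)\otimes1\subset\cT$ be the closed span of $A_iQ_iA_i$. The algebra $\cT_0=\mathrm C^*(1,K_i:i\in I)$ is generated by the commutative algebra $D_0=\mathrm C^*(1,P_i:i\in I)$ and the operators $\ell(\xi)$, $\xi\in H_i^\circ$. These define a representation of the $D_0$-correspondence $\bigoplus_iH_i^\circ\otimes Q_iD_0$, where $P_k$ acts on the left of the $i$th summand as $\delta_{ik}$. So $\cT_0$ is a quotient of a Toeplitz--Pimsner algebra over $D_0$. It is nuclear by \cite[Theorem 7.2]{Ka04}.

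Let $1-r_i\in\cT^{**}$ be the unit of $K_i^{**}$. Then $r_i\le P_i$, $r_i$ commutes with $A_i$, and $A_i(1-r_i)\subset K_i^{**}$. Let $\mathcal J\subset\cT^{**}$ be the algebraic right ideal generated by the elements $wr_i$, where $i\in I$ and $w$ is $1$ or a reduced word not ending in $A_i$. It is invariant under left multiplication by each $A_k$, and also by each $P_k$ because of \eqref{relations}. Its weak$^*$ closure is thus $c\,\cT^{**}$ for a central projection $c$.

For $d\in\mathcal J$, Lemma \ref{lem-corner}(1) shows that $x\mapsto d^*xd$ lies in $\cE_\cT^w$. The right ideal $\mathcal J$ contains a net of positive contractions converging strongly to $c$. Hence $x\mapsto xc$ lies in $\cE_\cT^w$. Finally, $r_i(1-c)=0$ for all $i$. So $A(1-c)$ is contained in the injective algebra $\cT_0^{**}(1-c)$, and $x\mapsto x(1-c)$ lies in $\cE_\cT^w$ as well.
\end{proof}

\subsection*{The deformation}

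Let $C_i=\mathrm C([-1,1])$ with the normalized Lebesgue measure, and let $u_i^t\in C_i$ be the function $s\mapsto e^{{\rm i}ts}$. Put
$$\widetilde A=\ast_i(A_i\ast C_i)=A\ast(\ast_iC_i),$$
and let $\rE:\widetilde A\to A$ be the canonical expectation. The unitary $u_i^t$ centralizes the state of $A_i\ast C_i$. Hence $\alpha_t=\ast_i\Ad(u_i^t)$ is a point-norm continuous group of state preserving automorphisms of $\widetilde A$. This is the deformation of \cite{IPP08}.

For $0<t<\pi$ put $r=(\sin(t)/t)^2\in(0,1)$ and $\Phi_r=\rE\circ\alpha_t|_A$. Then $\Phi_r(w)=r^dw$ for every reduced word $w$ of length $d$. The automorphism $\alpha_t$ is spatial on the GNS space of $\widetilde A$, where $A$ acts as a multiple of $H$. Therefore
\begin{equation}\label{normal}
\Phi_r(x)=V^*(x\otimes1)V\qquad(x\in A)
\end{equation}
for some isometry $V:H\to H\otimes\ell^2$.

By \cite[Section 3]{RX06}, the projection $\Pi_d$ of $A$ onto the closed span of the reduced words of length $d$ is completely bounded, and $\|\Pi_d\|_\cb$ grows at most linearly in $d$. So $\Phi_r=\sum_{d\ge0}r^d\Pi_d$ converges in the cb-norm.

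\begin{lem}\label{lem-compose}
If $\theta\in\cE$, then $\Phi_r\circ\theta\in\cE$.
\end{lem}

\begin{proof}
We may take $\theta(x)=\sum b_p^*\rE_i(a_p^*xa_q)b_q$. With $y_p=(u_i^t)^*\alpha_t(b_p)$, we have
$$\Phi_r(\theta(x))=\sum_{p,q}\rE\big(y_p^*\,\rE_i(a_p^*xa_q)\,y_q\big).$$
Apply Lemma \ref{lem-coarse} to the free factor $A$ of $\widetilde A$. The right-hand side is the sum of $\sum\rE(y_p)^*\rE_i(a_p^*xa_q)\rE(y_q)$ and a nuclear function of $x$.
\end{proof}

\subsection*{Thin sequences}

We consider bounded sequences $(b_n)$ of finite columns with entries in $\rB(H)$. The height may depend on $n$. An operator $T\in\rB(H)$ acts on a column $b=(b^k)_k$ entrywise, so that $b^*Tb=\sum_k(b^k)^*Tb^k$. The maps $\Phi_r$ and $\Pi_d$ are also applied entrywise.

We call $(b_n)$ {\em null} if $\|Kb_n\|\to0$ for every compact operator $K$ on $H$. Let $A_{\le L}$ be the linear span of $1$ and the reduced words of length at most $L$. We call $(b_n)$ {\em thin} if, for every $\varepsilon>0$, there are $L$ and a null sequence $(b_n')$ with entries in $A_{\le L}$ such that $\limsup\|b_n-b_n'\|<\varepsilon$.

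\begin{lem}\label{lem-thin}
\begin{enumerate}
\item If $(c_n)$ is null with entries in $A$ and $0<r<1$, then $(\Phi_r(c_n))$ is thin.
\item If $(b_n)$ is a thin sequence of positive elements of $A$, then $(b_n^{1/2})$ is thin.
\item If $(b_n)$ is thin and $T\in\cT$, then $(Tb_n)$ is thin.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $K$ is compact, $KV^*$ is a norm limit of operators $KV^*(K'\otimes1)$ with $K'$ of finite rank. By \eqref{normal}, every $\Phi_s$ with $0<s<1$ preserves null sequences. The maps with this property form a subspace that is closed in the cb-norm. By induction, this subspace contains
$$\Pi_d=\lim_{s\to0}s^{-d}\Big(\Phi_s-\sum_{k<d}s^k\Pi_k\Big).$$
Now truncate the series for $\Phi_r$, and approximate the entries of the $n$th truncated column by elements of $A_{\le L}$, with error tending to $0$.

(2) The thin sequences of height one form a closed algebra. The square root is a uniform limit of polynomials without constant term.

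(3) The operators that preserve thin sequences form a closed algebra containing every $A_i$. It remains to treat $T=P_i$. We may assume that $(b_n)$ is null with entries in $A_{\le L}$.

Fix a column $b=(b^k)_k$ with entries in $A_{\le L}$. Write $b=b'+b''$, where $b'$ collects the reduced words that begin in $A_i$. If a reduced word $w$ begins in $A_l$, then $Q_lw=\ell(w^*\Omega)^*$. Therefore, entrywise,
$$P_ib-b'=P_ib''-Q_ib'=P_i\,\ell(b''^*\Omega)^*-\ell(b'^*\Omega)^*.$$
The vector $b'^*\Omega$ is the projection of $b^*\Omega$ onto the tensors that end in $H_i^\circ$, and $b''^*\Omega$ is the complementary part. We split both according to length. This gives at most $2(L+1)$ columns of the form $(\ell(p\,(b^k)^*\Omega)^*)_k$, where $p$ projects onto a space of tensors of one fixed length.

Regard $H$ as a subspace of the full Fock space over $\bigoplus_lH_l^\circ$. Such a column is then a restriction of $R\otimes1$, where $R\eta=(\langle\Omega,b^kp\eta\rangle)_k$. We have $\|R\|\le\|eb\|$, where $e$ is the projection onto $\C\Omega$. Hence
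$$\|P_ib-b'\|\le2(L+1)\|eb\|.$$
It follows that $\|P_ib_n-b_n'\|\to0$. So $(b_n')$ is bounded and null, and $(P_ib_n)$ is thin.
\end{proof}

\begin{prop}\label{prop-thin}
Let $(b_n)$ be a thin sequence with entries in $A$. For every finite set $F\subset A$ and every $\varepsilon>0$, there are $\theta_n\in\cE$ with $\limsup_n\|\theta_n(x)-b_n^*xb_n\|\le\varepsilon$ for all $x\in F$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-tree}, the inclusion $A\to\cT$ is approximated on $F$ by a finite sum of maps $\sum T_p^*\rE_i(a_p^*\,\cdot\,a_q)T_q$ with $T_p\in\cT$. So $b_n^*xb_n$ is approximated, uniformly in $n$, by a sum of terms
$$\sum_{p,q}(T_pb_n)^*\,\rE_i(a_p^*xa_q)\,(T_qb_n).$$
By Lemma \ref{lem-thin}(3), the distance from $T_pb_n$ to the columns with entries in $A$ tends to $0$. Replacing $T_pb_n$ by such columns gives maps in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-relative}]
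We may assume that $F$ lies in the unit ball. Let $z\in A^{**}$ be the central projection with $A^{**}z=M$. Let $S\subset(A^{**})^F$ be the weak$^*$ closure of $\{(\theta(x))_{x\in F}:\theta\in\cE\}$. It contains $(\theta(x))_{x\in F}$ for all $\theta\in\cE^w$, and it is invariant under multiplication by $z$. Given $\varepsilon>0$, we fix $t$ such that $\|\alpha_t(x)-x\|<\varepsilon$ on $F$, and we let $r$ be the corresponding parameter.

(First step) We show that $(xz)_{x\in F}\in S$. If $D$ lies in an injective subalgebra $N\subset M$, a conditional expectation $M\to N$ gives a map in $\cE^w$ that equals $x\mapsto xz$ on $D$.

Otherwise, let $v_k\in D$ witness property Gamma. Fix a dense sequence $(\xi_p)$ in $H$. After passing to a subsequence, $|\langle v_k^*\xi_p,v_l^*\xi_p\rangle|\le2^{-l}$ whenever $k,p<l$. Let $c_n$ be the column $n^{-1/2}(v_k)_{k\le n}$. If $K$ is the projection onto $\C\xi_p$, the Hilbert--Schmidt norm of $c_n^*Kc_n$ tends to $0$. Thus $(c_n)$ is null, and $b_n=\Phi_r(c_n)$ is thin. By Lemma \ref{lem-coarse},
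$$\frac1n\sum_{k\le n}\rE\big(\alpha_t(v_k)^*\,x\,\alpha_t(v_k)\big)=b_n^*xb_n+\nu_n(x)\qquad(x\in A),$$
with $\nu_n$ nuclear. For $x\in F$, the left-hand side is within $\varepsilon$ of $\Phi_r(c_n^*xc_n)$. By \eqref{normal}, the latter converges weakly on $H$ to $\Phi_r(x)$, which is within $\varepsilon$ of $x$. By Proposition \ref{prop-thin} and weak$^*$ compactness, $(xz)_{x\in F}$ is within $3\varepsilon$ of $S$. Since $\varepsilon$ is arbitrary, the first step is complete.

(Second step) The projection $1-z$ is central, and it is a weak$^*$ limit of positive contractions of $A$. By the first step and Mazur's theorem, there are positive contractions $a_n\in A$ and maps $\theta_n\in\cE$ such that
$$\|a_nx+\theta_n(x)-x\|\to0,\qquad\|a_nx-xa_n\|\to0,\qquad\langle\xi,a_n\xi\rangle\to0$$
for all $x\in F$ and $\xi\in H$. The sequence $(a_n)$ is null. Put $b_n=\Phi_r(a_n)$. By Lemma \ref{lem-thin}, $(b_n^{1/2})$ is thin.

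For $x\in F$ we have
$$\|\Phi_r(a_nx)-b_nx\|=\|\rE(\alpha_t(a_n)(\alpha_t(x)-x))\|\le\varepsilon,$$
and likewise $\|\Phi_r(xa_n)-xb_n\|\le\varepsilon$. Hence $\limsup\|[b_n,x]\|\le2\varepsilon$. So $\limsup\|[b_n^{1/2},x]\|\le\delta(\varepsilon)$ for a universal function $\delta$ that tends to $0$ at $0$. Applying $\Phi_r$ to the approximation of $x$ by $a_nx+\theta_n(x)$, we get
$$\limsup_n\big\|x-b_n^{1/2}xb_n^{1/2}-\Phi_r(\theta_n(x))\big\|\le2\varepsilon+\delta(\varepsilon)\qquad(x\in F).$$
Proposition \ref{prop-thin} and Lemma \ref{lem-compose} finish the proof.
\end{proof}

\section{The category of cones}\label{category}

Let $\cS_2$ be the class of $\Ot$-stable algebras in $\cS$. A {\em morphism} $A\to B$ between such algebras is a nonzero cone. The product of $\cC:A\to B$ and $\cD:B\to C$ is
$$\cD\cC=\overline{\{\chi\circ\theta:\chi\in\cD,\ \theta\in\cC\}}.$$
To see that this is a cone, take isometries $s_p\in B$ with orthogonal ranges. Then $\chi_1\theta_1+\chi_2\theta_2$ is the composition of $\sum_p\chi_p(s_p^*\cdot s_p)$ with $\sum_ps_p\theta_p(\cdot)s_p^*$. Similarly, $\sum c_p^*\chi\theta(a_p^*\cdot a_q)c_q$ is the composition of $\sum c_p^*\chi(s_p^*\cdot s_q)c_q$ with $\sum s_p\theta(a_p^*\cdot a_q)s_q^*$.

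The product is associative, with identity $1=\gen{\id}$. For unital $\ast$-homomorphisms we have $\gen\sigma\gen\rho=\gen{\sigma\circ\rho}$. Morphisms are ordered by inclusion. The join $\bigvee\cC_k$ is the closure of the finite sums, and products distribute over joins on both sides. By Lemma \ref{lem-nuclear}, the nuclear maps form the least morphism. We denote it by $0$. It satisfies $\cC0=0$ and $0\cC=0$. An algebra has $1=0$ exactly when it is nuclear.

A {\em partition} of $A\in\cS_2$ is a countable family of morphisms $g_k:A\to A$ with $\bigvee g_k=1$ and $g_kg_l=0$ for $k\ne l$. Then $g_k\le1$ and $g_k^2=g_k$. A {\em decomposition} of $A$ with pieces $C_k$ consists of morphisms $u_k:C_k\to A$ and $v_k:A\to C_k$ such that
$$v_lu_k=\delta_{kl}\qquad\text{and}\qquad\bigvee_ku_kv_k=1.$$
The following result is proved in Appendix \ref{appendix}.

\begin{thm}\label{thm-realization}
Let $A,B\in\cS_2$.
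\begin{enumerate}
\item Unital $\ast$-homomorphisms $A\to B$ that generate the same cone are approximately unitarily equivalent.
\item Every invertible morphism $A\to B$ is generated by a $\ast$-isomorphism.
\item If $g$ belongs to a partition of $A$, there are $C\in\cS_2$ and unital $\ast$-homomorphisms $\sigma:C\to A$ and $\rho:A\to C$ with $\gen\sigma\gen\rho=g$ and $\gen\rho\gen\sigma=1$.
\end{enumerate}
\end{thm}

Return to $A=\ast_i(A_i,\varphi_i)$. Put $\bA=A\otimes\Ot$ and $\bA_i=A_i\otimes\Ot$. Let $\iota_i:\bA_i\to\bA$ be the cone generated by the inclusion, and let $p_i:\bA\to\bA_i$ be the cone generated by $\rE_i\otimes\id$. Put
$$e=\bigvee_{i\in I}\iota_ip_i.$$
Then $\theta\otimes\id\in e$ for every $\theta\in\cE$.

\begin{prop}\label{prop-pieces}
We have $p_k\iota_i=\delta_{ki}$. If all $\varphi_i$ are pure, then $(\iota_i,p_i)_{i\in I}$ is a decomposition of $\bA$.
\end{prop}

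\begin{proof}
The cone $p_k\iota_i$ is the closure of the sums of maps $\sum c_p^*(\rE_k\otimes\id)(y_p^*\cdot y_q)c_q$ on $\bA_i$, with $y_p$ in the algebraic tensor product of $A$ and $\Ot$. Expand the $y_p$ into elementary tensors and apply Lemma \ref{lem-coarse}. Since $\Ot$ is nuclear, we get $p_k\iota_i\le\delta_{ki}$. The reverse inequality is clear.

For pure states, $e\le1$ by Proposition \ref{prop-inner}. Moreover $M=\rB(H)$ is injective, so Theorem \ref{thm-relative} with $D=A$ gives $1\le e$.
\end{proof}

\begin{prop}\label{prop-sum}
Let $A\in\cS_2$.
\begin{enumerate}
\item For $C_k\in\cS$, we have $A\approx\circledast_kC_k$ if and only if $A$ has a decomposition with pieces $C_k\otimes\Ot$. This holds for any choice of pure states.
\item $A$ is freely indecomposable if and only if every partition of $A$ has exactly one nonzero member.
\end{enumerate}
\end{prop}

\begin{proof}
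(1) If two algebras have decompositions $(u_k,v_k)$ and $(u_k',v_k')$ with the same pieces, then $\bigvee u_k'v_k$ and $\bigvee u_kv_k'$ are mutually inverse. Apply Theorem \ref{thm-realization}(2) and Proposition \ref{prop-pieces}.

(2) A decomposition gives the partition $g_k=u_kv_k$, and $g_k=0$ exactly when the $k$th piece is nuclear. Conversely, given a partition, Theorem \ref{thm-realization}(3) gives $g_k=u_kv_k$ with $v_ku_k=1$. For $l\neq k$ we have $v_lu_k=v_lg_lg_ku_k=0$, so this is a decomposition. A partition with at least two nonzero members can be grouped into one with exactly two members, both nonzero. Now use (1).
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We keep the notation $\iota_i,p_i,e$ for the first decomposition. For the second one, put $\bB_j=B_j\otimes\Ot$ and denote the corresponding morphisms by $\kappa_j:\bB_j\to\bA$, $q_j:\bA\to\bB_j$ and $f=\bigvee_j\kappa_jq_j$. We first prove that
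\begin{equation}\label{diamond}
e\kappa_j=\kappa_j\quad\text{and}\quad f\iota_i=\iota_i\qquad(i\in I,\ j\in J).
\end{equation}

In all three cases, the GNS representation of each $\varphi_i$ generates an injective algebra or has property Gamma. So $e\le1$ by Proposition \ref{prop-inner}. Next we check that Theorem \ref{thm-relative} applies to $D=B_j$.

{\bf Case (i).} Every separable representation of the $\JS$-stable algebra $B_j$ has property Gamma.

{\bf Case (ii).} The algebra $M=\rB(H)$ is itself injective.

{\bf Case (iii).} Since $\varphi=\psi$, the algebra $B_j$ acts on $H$ as a multiple of the GNS representation of $\psi_j$.

Hence there is a sequence $\theta_n\in\cE$ converging to the identity on $B_j$. It is bounded, since $\theta_n(1)\to1$. Tensoring with $\id_{\Ot}$ gives $\kappa_j\le e\kappa_j$. This proves the first half of \eqref{diamond}, and the second half follows by symmetry.

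The rest of the proof uses only \eqref{diamond} and the relations $p_k\iota_i=\delta_{ki}$ and $q_l\kappa_j=\delta_{lj}$. Put
$$x_{ji}=q_j\iota_i:\bA_i\to\bB_j\qquad\text{and}\qquad y_{ij}=p_i\kappa_j:\bB_j\to\bA_i.$$
Then
$$\bigvee_jy_{kj}x_{ji}=p_kf\iota_i=\delta_{ki}\qquad\text{and}\qquad\bigvee_ix_{li}y_{ij}=q_le\kappa_j=\delta_{lj}.$$
A join is $0$ only if each of its terms is $0$. Therefore
\begin{equation}\label{orthogonal}
y_{kj}x_{ji}=0\quad(k\ne i)\qquad\text{and}\qquad x_{li}y_{ij}=0\quad(l\ne j).
\end{equation}
Put $g_{ij}=y_{ij}x_{ji}$ and $h_{ij}=x_{ji}y_{ij}$. By \eqref{orthogonal}, $(g_{ij})_{j\in J}$ is a partition of $\bA_i$ and $(h_{ij})_{i\in I}$ is a partition of $\bB_j$. Moreover,
\begin{equation}\label{support}
x_{ji}=x_{ji}\bigvee_lg_{il}=x_{ji}g_{ij}\qquad\text{and likewise}\qquad y_{ij}=y_{ij}h_{ij}.
\end{equation}

By Theorem \ref{thm-realization}(3), there are $C_{ij}\in\cS_2$ and morphisms $u_{ij}:C_{ij}\to\bA_i$ and $v_{ij}:\bA_i\to C_{ij}$ with $u_{ij}v_{ij}=g_{ij}$ and $v_{ij}u_{ij}=1$. Put $u_{ij}'=x_{ji}u_{ij}$ and $v_{ij}'=v_{ij}y_{ij}$. Then
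$$u_{ij}'v_{ij}'=x_{ji}g_{ij}y_{ij}=h_{ij}\qquad\text{and}\qquad v_{ij}'u_{ij}'=v_{ij}g_{ij}u_{ij}=1.$$
As in the proof of Proposition \ref{prop-sum}(2), $\bA_i$ has a decomposition with pieces $(C_{ij})_j$, and $\bB_j$ has one with pieces $(C_{ij})_i$. Proposition \ref{prop-sum}(1) now gives item (1).

Assume next that all components are freely indecomposable. By \eqref{support}, if one of $g_{ij},h_{ij},x_{ji},y_{ij}$ is $0$, then all four are $0$. By Proposition \ref{prop-sum}(2), the pairs $(i,j)$ for which they are nonzero form the graph of a bijection $\alpha:I\to J$.

For $j=\alpha(i)$ we have $g_{ij}=1$ and $h_{ij}=1$. By Theorem \ref{thm-realization}(2), $x_{ji}=\gen\theta$ for an isomorphism $\theta:\bA_i\to\bB_j$. By \eqref{diamond},
$$\iota_i=f\iota_i=\bigvee_l\kappa_lx_{li}=\kappa_j\gen\theta.$$
By Theorem \ref{thm-realization}(1), the inclusion $\bA_i\subset\bA$ is approximately unitarily equivalent to $\theta:\bA_i\to\bB_j\subset\bA$. Finally, if the same holds for an isomorphism $\theta':\bA_i\to\bB_l$, then $x_{li}=q_l\kappa_l\gen{\theta'}=\gen{\theta'}\ne0$, so $l=\alpha(i)$. This proves item (2). \qed

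\section{Further results}\label{further}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
The last assertion follows from Proposition \ref{prop-sum}(1). If $\circledast_iA_i\approx\circledast_jB_j$, identify the two $\Ot$-stabilizations. We have $e=f=1$ by Proposition \ref{prop-pieces}. So \eqref{diamond} holds, and the argument of Section \ref{proof} produces the algebras $C_{ij}$. Conversely, given the $C_{ij}$, composing decompositions shows that both $\Ot$-stabilizations have a decomposition with pieces $(C_{ij}\otimes\Ot)_{i,j}$. They are isomorphic by Proposition \ref{prop-sum}(1).
\end{proof}

For Theorem \ref{thm-groups}, call a map {\em cb-nuclear} if it is a point-norm limit of maps $\beta\circ\gamma$ that factor through matrix algebras with $\|\beta\|_\cb\|\gamma\|_\cb$ uniformly bounded. We recall why an exact C$^*$-algebra $C$ with cb-nuclear identity map is nuclear. Exact algebras are locally reflexive \cite[Chapter 9]{BO08}. So the identity of $C^{**}\subset\rB(K)$ is a weak$^*$ limit of such factorizations on each finite dimensional operator subsystem. Extending them to $\rB(K)$ and taking a cluster point gives a completely bounded projection onto $C^{**}$. Then $C^{**}$ is injective by \cite{CS95, Pi96}.

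\begin{proof}[Proof of Theorem \ref{thm-groups}]
The algebra $D=\Cr(\Gamma)\otimes\Ot$ is in $\cS_2$ and is not nuclear. Let $(g_1,g_2)$ be a partition of $D$. We must show that one member is $0$.

Let $\pi_0$ be the GNS representation of a pure state of $\Ot$, and let $\pi$ be its tensor product with the regular representation. Then $N=\pi(D)''=\rL(\Gamma)\mathbin{\overline\otimes}\rB(\ell^2)$ is a factor. Choose $\theta_n^k\in g_k$ with $\theta_n^1+\theta_n^2\to\id$. Along an ultrafilter, $\pi\circ\theta_n^k$ converges point-weak$^*$ to a c.p.\ map $\theta^k:D\to N$, and $\theta^1+\theta^2=\pi$. By Arveson's Radon--Nikodym theorem, $\theta^k=T_k\pi$ with $T_k\in N'$. Since $T_k=\theta^k(1)\in N$, it is a scalar. We may assume that $T_1\ge1/2$.

Choose $C,\sigma,\rho$ for $g_2$ as in Theorem \ref{thm-realization}(3). The maps $\theta_n^1\sigma\rho$ lie in $g_1g_2=0$. So $\pi\sigma\rho$ is a point-weak$^*$ limit of a bounded net of nuclear maps.

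There are normal finite rank maps $m_k:N\to D$ with $\sup\|m_k\|_\cb<\infty$ and $m_k\circ\pi\to\id$ pointwise. To construct them, tensor the finitely supported multipliers given by weak amenability with normal finite rank c.p.\ maps $\chi_k:\rB(\ell^2)\to\Ot$ satisfying $\chi_k\circ\pi_0\to\id$. Such $\chi_k$ are provided by the proof of Lemma \ref{lem-nuclear}.

Each $m_k$ is continuous from the weak$^*$ topology to the norm topology. Hence $\sigma\rho=\lim_km_k\pi\sigma\rho$ is cb-nuclear. The identity of $C$ is approximately unitarily equivalent to $\rho\sigma\rho\sigma$, so it is cb-nuclear too. Thus $C$ is nuclear and $g_2=0$.
\end{proof}

\begin{rem}
The tensor factor $\Ot$ is needed in the Main Theorem. Let $D=\Cr(\F_2)$. By Lemma \ref{lem-simple}, free products of pure states are pure, so
$$(D\circledast\JS)\circledast(\JS\circledast D)=D\circledast(\JS\circledast\JS\circledast D)$$
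gives two decompositions as in case (ii). By Proposition \ref{prop-pieces} and Theorem \ref{thm-realization}(2), all four components are $\approx D$. They are therefore freely indecomposable. But $D$ has a tracial state, while the two components on the left have none, by Lemma \ref{lem-simple}.
\end{rem}

\begin{rem}
Some hypothesis such as (i)--(iii) is also needed. Compare the tracial free product $A=\JS\ast\JS$ with its trivial decomposition $B_1=A$. Item (1) would give $A\approx C_{11}\circledast C_{21}$ with both $C_{i1}$ nuclear. Then $A$ would be nuclear by Proposition \ref{prop-pieces}. This is false, because $A$ generates a free group factor.
\end{rem}

\appendix

\section{Realizing cones by homomorphisms}\label{appendix}

We prove Theorem \ref{thm-realization}. The method is that of Gabe \cite{Ga20}, which goes back to \cite{KP00}. We give the details because those papers treat nuclear maps.

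Fix $A,B\in\cS_2$ and put $B_\infty=\ell^\infty(B)/c_0(B)$. The relative commutant of any separable subset of $B_\infty$ contains $\Ot$ unitally. A full projection that is the unit of a copy of $\Ot$ is properly infinite and has trivial $K_0$-class. Any two such projections in a C$^*$-algebra are therefore equivalent \cite{Cu81}.

\begin{lem}\label{lem-unique}
Let $D$ be separable, and let $\sigma_1,\sigma_2:D\to B_\infty$ be unital $\ast$-homomorphisms with $\gen{\sigma_1}=\gen{\sigma_2}$. Then they are unitarily equivalent.
\end{lem}

\begin{proof}
Take isometries $s_k$ with orthogonal ranges that commute with $\sigma_1(D)$. Then $\sum b_k^*\sigma_1(\cdot)b_k=b^*\sigma_1(\cdot)b$ for $b=\sum s_kb_k$. A diagonal argument now gives an isometry $v\in B_\infty$ with $v^*\sigma_1(\cdot)v=\sigma_2$. Since $\sigma_2$ is multiplicative, $\sigma_1(x)v=v\sigma_2(x)$ for all $x$.

By symmetry, the projections $e_{11}$ and $e_{22}$ of $\M_2(B_\infty)\cap(\sigma_1\oplus\sigma_2)(D)'$ are each subequivalent to the other. So both are full. Each is the unit of a copy of $\Ot$. They are therefore equivalent, and this gives the required unitary.
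\end{proof}

This proves Theorem \ref{thm-realization}(1). For a morphism $\cC:A\to B$, let $\cC_\infty$ be the cone from $A$ to $B_\infty$ that it generates. A map $A\to B$ that lies in $\cC_\infty$ lies in $\cC$. We call $\cC$ {\em tight} if every bounded sequence in $\cC$ defines a map in $\cC_\infty$.

\begin{prop}\label{prop-tight}
A morphism $\cC:A\to B$ is tight if and only if $\cC=\gen\rho$ for some unital $\ast$-homomorphism $\rho:A\to B$.
\end{prop}

\begin{proof}
By $\Ot$-stability, every map in $\gen\rho$ is a limit of maps $b^*\rho(\cdot)b$. So a bounded sequence in $\gen\rho$ defines a map $b^*\rho(\cdot)b$ with $b\in B_\infty$. Hence $\gen\rho$ is tight.

Conversely, let $\cC$ be tight. Choose a dense sequence $(\theta_m,t_m)$ in $\cC\times(0,1)$. Let $X_m$ be the Stinespring Hilbert $B$-module of $\theta_m$, with cyclic vector $\xi_m$. Put $X=\bigoplus X_m$, with left action $\pi$ of $A$. All maps $\langle\xi,\pi(\cdot)\xi\rangle$ with $\xi\in X$ lie in $\cC$.

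By Kasparov's stabilization theorem, $X$ embeds in $\ell^2(B)$. The latter embeds in $B$ by $(b_k)\mapsto\sum s_kb_k$, for isometries $s_k$ with orthogonal ranges. So we may regard $X$ as a closed right ideal of $B$, and then $\rK(X)=\overline{XX^*}\subset X$. In particular, $d^*\pi(\cdot)d\in\cC$ for every $d\in\rK(X)$.

Let $h$ act on $X_m$ as the scalar $t_m$. Let $(u_n)$ be an approximate unit of $\rK(X)$ that is quasicentral for $\pi(A)$, and put $h_n=u_nhu_n$. Let $D$ be the unitization of $\mathrm C_0((0,1),A)$. The formula
$$\Psi(g\otimes x)=(g(h_n)\pi(x))_n$$
defines a unital $\ast$-homomorphism $\Psi:D\to B_\infty$. By tightness, $\Psi(g\otimes\cdot)\in\cC_\infty$ for every positive $g\in\mathrm C_0(0,1)$. Since $h_n\xi_m\to t_m\xi_m$, we also have
\begin{equation}\label{evaluate}
\xi_m^*\Psi(F)\xi_m=\theta_m(F(t_m))\qquad(F\in D).
\end{equation}

We claim that $\gen\Psi$ is the cone $\cD$ generated by the maps $\theta\circ\ev_t$, with $\theta\in\cC$ and $0<t<1$. The inclusion $\cD\subset\gen\Psi$ follows from \eqref{evaluate}. For the converse, take a fine partition of unity on $[0,1]$. Let $g_k$ be its members supported inside $(0,1)$, and choose $t_k'$ in the support of $g_k$. Then $\Psi(F)$ is close to
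$$F(0)\Big(1-\sum_k\Psi(g_k\otimes1)\Big)+\sum_k\Psi\big(g_k\otimes F(t_k')\big).$$
As functions of $F$, all these terms lie in $\cD$. For the first one, note that $F(0)$ is a scalar and that $\cC$ contains a state of $A$. This proves the claim.

Identify $(0,1)$ with $\R$, and let $\beta$ be the automorphism of $D$ given by translation by $1$. By the claim, $\gen{\Psi\circ\beta}=\gen\Psi$. Lemma \ref{lem-unique} gives a unitary that implements $\beta$. So $\Psi$ induces a $\ast$-homomorphism $\widetilde\Psi:G\otimes A\to B_\infty$, where $G=\mathrm C_0(\R)\rtimes\Z\cong\mathrm C(\mathbf T)\otimes\rK(\ell^2)$.

The cone $\gen{\widetilde\Psi(k\otimes\cdot)}$ is the same for all full positive $k\in G$, because each of them is a limit of sums $\sum y^*k'y$ for any other one $k'$. Taking for $k$ a strictly positive function in $\mathrm C_0(\R)$ and using \eqref{evaluate}, we see that this cone is $\cC_\infty$. Taking for $k$ a full projection, we get a $\ast$-homomorphism $\rho':A\to B_\infty$ with $\gen{\rho'}=\cC_\infty$. The projection $\rho'(1)$ is full and is the unit of a copy of $\Ot$. So it is equivalent to $1$, and we may assume that $\rho'$ is unital.

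Let $\eta:\N\to\N$ tend to infinity. The induced endomorphism $\eta^*$ of $B_\infty$ fixes $B$, so $\gen{\eta^*\circ\rho'}=\cC_\infty$. By Lemma \ref{lem-unique}, $\eta^*\circ\rho'$ is unitarily equivalent to $\rho'$. By \cite[Theorem 4.3]{Ga20}, a $\ast$-homomorphism from a separable algebra to $B_\infty$ that has this property for all $\eta$ is unitarily equivalent to a $\ast$-homomorphism $\rho$ with range in $B$. Then $\gen\rho=\cC$.
\end{proof}

In particular, $1$ is tight. So is $0$, because $A$ is exact and therefore has a nuclear unital embedding $A\to\Ot\subset B$ \cite{KP00}.

\begin{proof}[Proof of Theorem \ref{thm-realization}{\rm(2)}]
Let $\cC:A\to B$ have inverse $\cD$, and let $(\theta_n)$ be a bounded sequence in $\cC$. On a given finite set, approximate $\id_A$ by $\chi\theta$ with $\theta\in\cC$ and $\chi\in\cD$. Then $\theta_n$ is close to $(\theta_n\chi)\theta$, uniformly in $n$. The maps $\theta_n\chi$ form a bounded sequence in the tight cone $1$, so $((\theta_n\chi)\theta)_n\in\cC_\infty$. Thus $\cC$ is tight, and likewise so is $\cD$.

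Write $\cC=\gen\rho$ and $\cD=\gen\sigma$. By item (1), $\sigma\rho$ and $\rho\sigma$ are approximately inner. Elliott's intertwining argument \cite[Section 2.3]{Ro02} gives an isomorphism that is approximately unitarily equivalent to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-realization}{\rm(3)}]
Let $g'$ be the join of the other members of the partition, so that $g\vee g'=1$ and $gg'=0$. Let $(\theta_n)$ be a bounded sequence in $g$. On a given finite set, approximate $\id_A$ by $\theta+\theta'$ with $\theta\in g$ and $\theta'\in g'$. Since $g\le1$ and $1$ is tight, $(\theta_n\theta)_n\in g_\infty$. Since $\theta_n\theta'\in0$ and $0$ is tight, $(\theta_n\theta')_n\in g_\infty$. Hence $g$ is tight.

So $g=\gen\gamma$ for a unital endomorphism $\gamma$ of $A$. Since $g^2=g$, we have $\gamma^2\sim\gamma$, where $\sim$ denotes approximate unitary equivalence. Let $C$ be the inductive limit of $A\xrightarrow{\gamma}A\xrightarrow{\gamma}\cdots$, with canonical maps $\gamma_n:A\to C$. It is simple and exact, and it is $\Ot$-stable by \cite{TW07}.

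A one-sided approximate intertwining \cite[Section 2.3]{Ro02} gives a unital $\ast$-homomorphism $\sigma:C\to A$ with $\sigma\gamma_n\sim\gamma$ for all $n$. Put $\rho=\gamma_1$. Then $\gen{\sigma\rho}=g$, and for every $n$,
$$\rho\sigma\gamma_n\sim\gamma_1\gamma=\gamma_{n+1}\gamma^{n+1}\sim\gamma_{n+1}\gamma=\gamma_n.$$
Hence $\rho\sigma\sim\id_C$.
\end{proof}

\end{document}
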